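\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wh}{\widehat}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\Span}{Span}

\title{A quasipolynomial regularity method for Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a counting lemma with quasipolynomial bounds for five-variable equations of genus two in sets with few repeated differences. It gives the following bounds of Kelley--Meka type, where $c>0$ is an absolute constant.
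\begin{itemize}
\item A subset of $[n]$ in which $x_1+x_2+2x_3=x_4+3x_5$ has only trivial solutions has $O(\sqrt n\,e^{-(\log n)^c})$ elements. Conlon, Fox, Sudakov, and Zhao proved the bound $o(\sqrt n)$.
\item The same holds for a Sidon set avoiding any fixed translation-invariant equation that has at least five variables and genus at least two.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Roth's theorem \cite{Roth} says that a subset of $[n]=\{1,\dots,n\}$ with no 3-term arithmetic progression has $o(n)$ elements. Kelley and Meka \cite{KM} improved this to $O(ne^{-(\log n)^c})$, which by Behrend's construction \cite{Beh} is optimal apart from the value of $c$.

Ruzsa \cite{Ruz} placed Roth's theorem in a wider setting. Consider an equation $a_1x_1+\dots+a_sx_s=0$ whose coefficients are nonzero integers with sum zero. A solution is \emph{trivial} if, for each value, the coefficients of the variables taking that value sum to zero. The \emph{genus} of the equation is the largest number of parts in a partition of the coefficients into zero-sum parts. Ruzsa showed that if the genus is $m$, then a subset of $[n]$ with only trivial solutions has $O(n^{1/m})$ elements. How close this bound is to the truth is the central question of the area (see \cite{HS}). It is sharp for $x_1+x_2=x_3+x_4$, whose solution-free sets are the \emph{Sidon sets}.

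Conlon, Fox, Sudakov, and Zhao \cite{CFSZ} found an analogue of Roth's theorem in genus two. Using their regularity method for graphs with few 4-cycles, they improved Ruzsa's bound to $o(\sqrt n)$ for a family of equations in five variables. They left open whether the saving can be a power of $n$.

Their proof, like the later Fourier-analytic proof of Prendiville \cite{Pre}, replaces a Sidon set of size $\sqrt{n/K}$ by a dense model. The model has complexity exponential in a power of $K$, so this approach cannot save more than a power of $\log n$, whatever is known about dense sets. In this paper we give a method whose complexity is quasipolynomial in $K$. It brings the saving in genus two to the shape that is known for Roth's theorem.

\vspace{2mm}

\textit{Asymptotic notation.} Logarithms are natural. In the statements of our main results, the exponents $c$ and $C$ are absolute, while constants implied by $O(\cdot)$ may depend on the equation.

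\subsection{Equations of genus two}

Our first result concerns the equations studied in \cite{CFSZ}.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for all fixed positive integers $a$ and $b$, a subset of $[n]$ in which
\begin{equation}\label{eq:ab}
ax_1+ax_2+bx_3=ax_4+(a+b)x_5
\end{equation}
has only trivial solutions has $O(\sqrt n\,e^{-(\log n)^c})$ elements.
\end{theorem}

The equation in the abstract is the case $(a,b)=(1,2)$. The case $(a,b)=(2,1)$ arises in \cite[Section 7]{CFSZ} as the obstacle to constructing dense hypergraphs of girth six.

The sets in Theorem~\ref{thm:main} are automatically Sidon sets. If we make this a hypothesis, we can treat many more equations.

\begin{theorem}\label{thm:sidon}
There is $c>0$ such that the following holds. Fix a translation-invariant equation with at least five variables and genus at least two. A Sidon subset of $[n]$ in which it has only trivial solutions has $O(\sqrt n\,e^{-(\log n)^c})$ elements.
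\end{theorem}

The number five cannot be lowered, as the Sidon equation itself shows.

\subsection{A counting theorem}

Call $A\subseteq[n]$ \emph{$K$-flat} if $\abs A\ge2$ and every nonzero integer has at most $K\abs A^2/n$ representations as a difference of two elements of $A$. Sets of density $1/K$ and Sidon sets of size $\sqrt{n/K}$ are both $K$-flat. The theorems above follow from the next result, which says that flat sets have as many solutions as random sets of the same size, up to a quasipolynomial factor in $K$.

\begin{theorem}\label{thm:count}
There is $C>0$ such that the following holds. Fix nonzero integers $c_1,c_2,c_3$ with sum zero. If $K\ge2$ and $A,B\subseteq[n]$ are $K$-flat, then
\begin{equation}\label{eq:five}
x-x'+c_1y_1+c_2y_2+c_3y_3=0
\end{equation}
has at least $e^{-O((\log K)^C)}\abs A^3\abs B^2/n$ solutions with $x,x'\in B$ and $y_1,y_2,y_3\in A$.
\end{theorem}

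Here is an outline of the proof. Let $\nu$ be the normalized difference function of $B$. A weighted count of solutions has the form $\sum_\gamma\wh\nu(\gamma)h_1(\gamma)h_2(\gamma)h_3(\gamma)$, where $\wh\nu\ge0$ and $h_i$ is the Fourier transform of a probability measure describing $c_iy_i$. In Section~\ref{sec:reg} we find a progression $U$ of frequencies, of rank polylogarithmic in $K$, such that moderately enlarging $U$ hardly increases its $\wh\nu$-mass. We then confine each $y_i$ to a small neighborhood, so that $h_i\approx1$ on $U$.

The difficulty lies outside $U$. Parseval's identity bounds the $\wh\nu$-mass of the frequencies with $\abs{h_ih_j}\ge\lambda$ only by $\lambda^{-1}$ times a factor that grows with $K$. In Section~\ref{sec:rich} we remove this factor altogether, at the price of a slightly worse power of $\lambda$. We do so by applying an inverse theorem for additive relations repeatedly to $\wh\nu$ itself. Section~\ref{sec:count} completes the count, Section~\ref{sec:nt} deduces the theorems above, and Appendix~\ref{sec:inv} proves the inverse theorem.

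\begin{remark}
We do not obtain a power saving, so the question from \cite{CFSZ} remains open. The nonnegativity of $\wh\nu$ is essential to the proof. In particular, we say nothing new about equations of genus one, or about general $C_4$-free graphs.
\end{remark}

\emph{Related results.}
Prendiville \cite{Pre} saves a power of $\log\log n$ for Sidon sets avoiding any translation-invariant equation in at least five variables. Jing, Pohoata, and Xu \cite{JPX} extend his transference argument to $K_{s,t}$-free sets, and Tung \cite{Tung} studies $B_h$-sets. For developments on the graph side, see \cite{Con,Pas,Zhang}. For dense sets, equations of genus at least two have polynomially many solutions, by work of Gir\~ao, Hurley, Illingworth, and Michel \cite{GHIM}.

\section{A regularity lemma for difference functions}\label{sec:reg}

In Sections~\ref{sec:reg}--\ref{sec:count}, we work in $G=\ZZ/N\ZZ$ with $N$ prime. We let $K$ be a sufficiently large integer, put $L=\lceil\log K\rceil$, and assume that $L\le(\log N)^{1/3}$. Write $e_\gamma(x)=e^{2\pi i\gamma x/N}$ and $\wh f(\gamma)=\EE f\,\overline{e_\gamma}$. Convolution of functions on $G$ is normalized by averaging, and $\mu_A=N1_A/\abs A$. A nonnegative function of the frequency is also regarded as a measure, so that $\wh\nu(\Delta)=\sum_{\gamma\in\Delta}\wh\nu(\gamma)$. We write $mX$ for an $m$-fold sumset and $m\cdot X$ for a dilate.

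A \emph{progression} of \emph{rank} $d$ and \emph{radius} $r$ is a set
\[
\Span_r(\lambda_1,\dots,\lambda_d)=\{m_1\lambda_1+\dots+m_d\lambda_d: m_i\in\ZZ,\ \abs{m_i}\le r\},
\]
taken together with this presentation. Here $r$ is a positive integer. The $m$-fold sumset has the same generators and radius $mr$. The \emph{complexity} of the progression is $\max(d,\log r)$, and it is \emph{small} if its complexity is at most $\min(K/2,(\log N)^{1/3})$. If $U$ is small, then $\abs{KU}\le N^{1/100}$.

\begin{lemma}\label{lem:weight}
Let $U$ be a progression of rank $d$ and let $m$ be a positive integer. There is an even function $w=w_{U,m}\ge0$ with $\EE w=1$ and $\norm w_\infty\le\abs{mU}$, such that $0\le\wh w\le1_{mU}$ and $\wh w\ge1-d/m$ on $U$.
\end{lemma}

\begin{proof}
Let $U=\Span_r(\lambda_1,\dots,\lambda_d)$, and let $p$ be the law of $\sum m_i\lambda_i$ for independent $m_i$ uniform in $[mr]$. Put $w=\abs{\sum_s\sqrt{p(s)}e_s}^2$, so that $\wh w(\gamma)=\sum_s\sqrt{p(s)p(s+\gamma)}$. For $\gamma\in U$, this is at least $\sum_s\min(p(s),p(s+\gamma))\ge1-d/m$. The other properties are immediate.
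\end{proof}

Call a function $\nu\colon G\to[0,\infty)$ \emph{$K$-bounded} if
\[
\wh\nu\ge0,\qquad\wh\nu(0)\ge1,\qquad\nu(0)\le K\sqrt N,\qquad\nu(x)\le K\ \text{ for all }x\ne0.
\]
Then $\sum_\gamma\wh\nu(\gamma)^2\le2K^2$. If $U$ is small and $w=w_{U,K}$, then, for every frequency $\gamma$ and every function $g$,
\begin{equation}\label{eq:basic}
\wh\nu(\gamma+U)\le2\,\wh{\nu w}(\gamma)\qquad\text{and}\qquad
\EE\,\nu w\abs g\le K\,\EE\, w\abs g+N^{-1/4}\abs{g(0)}.
\end{equation}

\begin{lemma}\label{lem:sieve}
Let $\nu$ be $K$-bounded and let $U$ be small. Call $\gamma$ \emph{heavy} if $\wh\nu(\gamma+U)\ge2N^{-1/5}$. Then:
\begin{enumerate}
\item[(a)] $\wh\nu(U)\le3K$;
\item[(b)] $\sum_{\gamma\text{ heavy}}\wh\nu(\gamma)\wh\nu(\gamma+U)\le8K^2$;
\item[(c)] if $X$ is a set of heavy frequencies, no two of which differ by an element of $KU$, then $\sum_{\gamma\in X}\wh\nu(\gamma+U)^2\le16K^2$.
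\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:basic} with $\gamma=0$ and $g=1$. For $b\colon G\to[0,\infty)$, apply \eqref{eq:basic} to $g=\sum b(\gamma)\overline{e_\gamma}$ and use the Cauchy--Schwarz inequality to get
\[
Y:=\sum_\gamma b(\gamma)\wh{\nu w}(\gamma)\le K\Big(\sum_{\gamma,\gamma'}b(\gamma)b(\gamma')\wh w(\gamma-\gamma')\Big)^{1/2}+N^{-1/4}\sum_\gamma b(\gamma).
\]
For (b), let $b$ be the restriction of $\wh\nu$ to the heavy frequencies. For (c), let $b=\wh{\nu w}\,1_X$. In both cases the right-hand side is at most $K\sqrt Y+Y/2$. Hence $Y\le4K^2$, and the claims follow from the first part of \eqref{eq:basic}.
\end{proof}

A progression $V$ is a \emph{$D$-extension} of a progression $U$ if $U\subseteq V$, the rank of $V$ exceeds that of $U$ by at most $D$, and the radius of $V$ is at most $e^D$ times that of $U$. A $D'$-extension of a $D$-extension is a $(D+D')$-extension. We say that $U$ is \emph{$(D,\eta)$-regular} for $\nu$ if $\wh\nu(V)\le(1+\eta)\wh\nu(U)$ for every $D$-extension $V$ of $U$.

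\begin{lemma}[Regularity]\label{lem:reg}
Let $\nu$ be $K$-bounded, $D\ge1$, and $0<\eta\le1$. Suppose that all progressions of complexity at most $5DL/\eta$ are small. Then $\nu$ has a $(D,\eta)$-regular progression of complexity at most $4DL/\eta$.
\end{lemma}

\begin{proof}
Start with $U=\{0\}$, of rank $0$ and radius $1$. While $U$ is not regular, replace it by a $D$-extension that witnesses this. After $j\le5L/\eta$ steps, $U$ has complexity at most $jD$ and $e^{j\eta/2}\le\wh\nu(U)\le3K\le e^{2L}$. So the process stops within $4L/\eta$ steps.
\end{proof}

\section{Sets of frequencies with many additive relations}\label{sec:rich}

Let $V\subseteq G$ be a symmetric set containing $0$. A probability measure $\pi$ on $G$ is \emph{$(\theta,k,V)$-rich} if independent samples $\xi_1,\dots,\xi_{2k}$ from $\pi$ satisfy
\[
\PP(\xi_1+\dots+\xi_k-\xi_{k+1}-\dots-\xi_{2k}\in V)\ge\theta^{2k}.
\]
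A set is $(\theta,k,V)$-rich if every probability measure supported on it is. Sets of large Fourier coefficients are rich, an observation that goes back to Shkredov \cite{Shk}. We need the following inverse statement.

\begin{proposition}\label{prop:inverse}
For every $\epsilon>0$ there is $C\ge1$ such that the following holds. Let $\pi$ be $(\theta,k,V)$-rich, with support covered by $R$ translates of $V$. Then there are a positive integer $D\le(2k\log3R)^C$ and a tuple $\Lambda$ of at most $D$ elements such that
\[
\PP(\xi_1-\xi_2\in DV+\Span_2\Lambda)\ge\theta^{2+\epsilon}/C.
\]
\end{proposition}

This is a relative of the lemmas of Chang \cite{Cha} and Bloom \cite{Blo}, in which the dimension is a power of $1/\theta$, and of the structure theorems of Bateman and Katz \cite{BK} and Bloom and Sisask \cite{BS}, which assume additive non-smoothing. It is important for us that $D$ does not depend on $V$. The proof is in Appendix~\ref{sec:inv}.

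The next lemma is the heart of the paper. Its conclusion does not involve $K$.

\begin{lemma}\label{lem:key}
There is an absolute constant $C_1$ such that the following holds. Let $\nu$ be $K$-bounded, let $U$ be $(D,\eta)$-regular with $\eta\le1$, and suppose that all $D$-extensions of $U$ are small. Put $\omega=\wh\nu/\wh\nu(U)$. Let $j\ge0$, $k\ge L$, and $R\ge1$ be integers with
\[
jk\le\tfrac1{10}\log N\qquad\text{and}\qquad D\ge(j+1)(2k\log3R)^{C_1}.
\]
Let $V$ be a $D/2$-extension of $U$, and let $\Delta$ be a $(2^{-j},k,V)$-rich set covered by $R$ translates of $V$. Then
\[
\omega(\Delta\setminus U)\le C_1\eta^{1/8}2^{11j/8}.
\]
\end{lemma}

\begin{proof}
Let $C$ come from Proposition~\ref{prop:inverse} with $\epsilon=1/4$, and put $D_1=(2k\log3R)^C+L+1$. If $C_1$ is large, then $(j+1)D_1\le D/2$. Suppose that $X$ is $(2^{-i},k,W)$-rich and is covered by $R$ translates of the progression $W$. Applying the proposition to the normalized restriction of $\omega$ to $X$ gives a progression $W'\supseteq W$ with
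\begin{equation}\label{eq:fold}
\sum_{\gamma\in X}\omega(\gamma)\,\omega\big(X\cap(\gamma+W')\big)\ge C^{-1}2^{-9i/4}\omega(X)^2.
\end{equation}
Moreover, $KW'$ is a $D_1$-extension of $W$, and remains one if a further generator is adjoined.

\emph{Claim.} Let $0\le i\le j$, and let $X$ and $W$ be as above. If $W$ is a $(D-(i+1)D_1)$-extension of $U$, then $\omega(X)\le C_22^{5i/4}$, where $C_2=116C$.

We use induction on $i$. For $0\le l\le j$, let
\[
X_l=\{\gamma\in X:\omega(\gamma+W')\ge8\cdot2^{-l}\}.
\]
We first show that $X_l$ is $(2^{-l},k,KW')$-rich. Let $w=w_{W',K}$. Since $KW'$ is a $(D-iD_1)$-extension of $U$, regularity gives
\[
1\le\EE\,\nu w\le\wh\nu(KW')\le2\wh\nu(U).
\]
By \eqref{eq:basic}, the probability density $f=\nu w/\EE\,\nu w$ therefore satisfies $\wh f(\gamma)\ge\omega(\gamma+W')/4$ for all $\gamma$. In particular $X_0$ is empty. Let $\pi$ be a probability measure on $X_l$, and put $g=\sum\pi(\gamma)\overline{e_\gamma}$. By H\"older's inequality and \eqref{eq:basic},
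\[
(2\cdot2^{-l})^{2k}\le(\EE f\abs g)^{2k}\le\EE\,\nu w\abs g^{2k}\le K\,\PP(\xi_1+\dots-\xi_{2k}\in KW')+N^{-1/4}.
\]
As $4^k\ge K+1$ and $N^{-1/4}\le2^{-2lk}$, the probability is at least $2^{-2lk}$, as required.

The induction hypothesis now applies to $X_l$ and $KW'$ for each $l<i$. Splitting the sum in \eqref{eq:fold} according to the size of $\omega(\gamma+W')$, we get
\[
C^{-1}2^{-9i/4}\omega(X)^2\le16\cdot2^{-i}\omega(X)+\sum_{l=1}^{i-1}16\cdot2^{-l}C_22^{5l/4}\le16\cdot2^{-i}\omega(X)+100C_22^{i/4}.
\]
Thus $z=2^{-5i/4}\omega(X)$ satisfies $z^2\le16Cz+100CC_2$, which forces $z\le C_2$. This proves the claim.

Now take $X=\Delta\setminus U$, $W=V$, and $i=j$. The claim gives $\omega(X)\le C_22^{5j/4}$. Also, every translate $\gamma+W'$ lies in a $D$-extension of $U$, obtained by adjoining $\gamma$ to the generators of $W'$. Hence $\omega(X\cap(\gamma+W'))\le\eta$, and \eqref{eq:fold} gives $\omega(X)\le C\eta2^{9j/4}$. The lemma follows by taking the geometric mean of these two bounds with weights $7/8$ and $1/8$.
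\end{proof}

\section{A sparse counting lemma}\label{sec:count}

We use the Kelley--Meka theorem \cite{KM} for a general equation in three variables. This version is a case of the theorem of Filmus, Hatami, Hosseini, and Kelman \cite{FHHK} on translation-invariant binary systems, since modulo a large prime the solutions are parametrized by $y_i=(u_{i+1}-u_{i+2})/c_i$, with indices modulo $3$.

\begin{theorem}[\cite{KM,FHHK}]\label{thm:KM}
There is $c_0>0$ such that, for fixed nonzero integers $c_1,c_2,c_3$ with sum zero, a subset of $[m]$ with no nonconstant solution to $c_1y_1+c_2y_2+c_3y_3=0$ has $O(me^{-(\log m)^{c_0}})$ elements.
\end{theorem}

\begin{theorem}[Counting lemma]\label{thm:countG}
There is an absolute constant $C$ such that the following holds. Let $c_1,c_2,c_3$ be nonzero integers with sum zero, let $K$ be sufficiently large in terms of them, and let $\log N\ge L^C$. Suppose that $A,B\subseteq G$ each have at least two elements, and that $\mu_A*\mu_{-A}$ and $\mu_B*\mu_{-B}$ are at most $K/4$ away from $0$. Then \eqref{eq:five} has at least $e^{-L^C}\abs A^3\abs B^2/N$ solutions in $G$ with $x,x'\in B$ and $y_1,y_2,y_3\in A$.
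\end{theorem}

\begin{proof}
All implied constants in this proof are absolute. Write $\mu=\mu_A$, $\nu=\mu_B*\mu_{-B}$, and
\[
\Omega(\gamma)=\wh\nu(\gamma)+\sum_{i=1}^3\abs{\wh\mu(c_i\gamma)}^2.
\]
Since $A$ has a nonzero difference, $N/\abs A^2\le K/4$. Hence $\mu_A*\mu_{-A}(0)=N/\abs A\le K\sqrt N/4$, and likewise for $B$. It follows that $\mu_A*\mu_{-A}$, $\nu$, and the function with Fourier transform $\Omega$ are all $K$-bounded.

\medskip
\noindent\emph{Step 1: parameters.}
Let $(t_1,t_2,t_3)$ be a uniformly random solution of $c_1t_1+c_2t_2+c_3t_3=0$ in $G$. Its coordinates are uniform and pairwise independent. Let $T\subseteq G$ have density at least $1/(12K)$. By Theorem~\ref{thm:KM}, there is $m=\exp(L^{O(1)})$ such that every subset of $[m]$ of density at least $1/(24K)$ contains a nonconstant solution. Following Varnavides \cite{Var}, we map $[m]$ to $G$ by a uniformly random affine map. With probability at least $1/(24K)$, the preimage of $T$ has density at least $1/(24K)$. Each of the at most $m^2$ nonconstant solutions in $[m]$ is sent to a uniformly random solution in $G$. So $\PP(t_1,t_2,t_3\in T)\ge1/(24Km^2)$. We can therefore fix an integer $k$ with $L\le k\le L^{O(1)}$ such that $M:=2^k\ge K$ and
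\begin{equation}\label{eq:dense}
\PP(t_1,t_2,t_3\in T)\ge4/M\quad\text{for every $T$ of density at least }1/(12K).
\end{equation}

Let $\eta$ be a small absolute constant, and let $D=k^{C'}$ for a large absolute constant $C'$. By Lemma~\ref{lem:reg}, $\nu$ has a $(D,\eta)$-regular progression $U=\Span_r\Lambda$ of complexity $L^{O(1)}$. Put $\omega=\wh\nu/\wh\nu(U)$, and note that $\omega\le\Omega$. With $c=\abs{c_1c_2c_3}\le K$, let
\[
w=w_{U,M^8},\qquad V_1=\Span_{cM^8r}(c^{-1}\cdot\Lambda),\qquad V_2=M^{47k}V_1.
\]
Then $V_1$ contains $U$ and each $c_i^{-1}\cdot(M^8U)$, and $V_2$ is a $D/2$-extension of $U$. Every progression that we use has complexity $L^{O(1)}$. If $C$ and $K$ are large, they are therefore all small, and every quantity of size $\exp(L^{O(1)})$ below is at most $N^{1/100}$.

For $t\in G$, define
\[
F_t(\gamma)=\EE_y\,\mu(y)w(y-t)\overline{e_\gamma(y-t)},\qquad\alpha(t)=F_t(0).
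\]
We have $\EE\alpha=1$, and $\EE\alpha^2=\sum\abs{\wh\mu}^2\wh w^2\le3K$ by Lemma~\ref{lem:sieve}(a). So $T=\{t:\alpha(t)\ge1/2\}$ has density at least $1/(12K)$.

\medskip
\noindent\emph{Step 2: the relevant frequencies.}
Put $\Psi(\gamma)=\Omega(\gamma+V_1)$ and $\Sigma=\{\gamma:\Psi(\gamma)\ge M^{-10}\}$. By Lemma~\ref{lem:sieve}(b),
\begin{equation}\label{eq:mass}
\omega(\Sigma)\le8K^2M^{10}\le M^{13}.
\end{equation}
Also $\sum_\gamma\Omega(\gamma)\Psi(\gamma)\le\abs{V_1}\sum_\gamma\Omega(\gamma)^2\le2K^2\abs{V_1}$. Treating heavy and other frequencies separately,
\begin{equation}\label{eq:tail}
\sum_{\gamma\notin\Sigma}\Omega(\gamma)\Psi(\gamma)^{3/2}\le8K^2M^{-5}+4K^2\abs{V_1}N^{-1/10}\le M^{-2}.
\end{equation}
Lemma~\ref{lem:sieve}(c), applied to a maximal separated subset of $\Sigma$, shows that $\Sigma$ is covered by $R:=M^{23}$ translates of $KV_1$. So $\Sigma'=k\Sigma-k\Sigma$ is covered by $M^{46k}$ translates of $2kKV_1$.

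Join two elements of $\Sigma'$ if their difference is in $2V_1$, and let $Q_1,Q_2,\dots$ be the connected components. The sets $Q_l+V_1$ are disjoint. A path within a component can be shortened, by jumping inside the covering translates, so that it enters each translate at most once. Hence
\[
Q_l-Q_l\subseteq M^{46k}(4kK+2)V_1\subseteq V_2.
\]
Since $\abs{\Sigma'+V_1}\le N^{1/100}$, Lemma~\ref{lem:sieve}(b) for the progression $2V_2$ gives
\begin{equation}\label{eq:clusters}
\sum_l\Omega(Q_l+V_1)^2\le\sum_{\gamma\in\Sigma'+V_1}\Omega(\gamma)\Omega(\gamma+2V_2)\le9K^2.
\end{equation}
Let $\mu_{il}$ be the part of the Fourier series of $\mu$ with frequencies in $c_i\cdot(Q_l+V_1)$, and let
\[
b_{il}(t)=\EE_y\abs{\mu_{il}(y)}^2w(y-t).
\]
For $s\in Q_l$, the function $y\mapsto w(y-t)e_{c_is}(y-t)$ has all its frequencies in $c_i\cdot(Q_l+V_1)$. So $\mu$ may be replaced by $\mu_{il}$ in the definition of $F_t(c_is)$. The Cauchy--Schwarz inequality and Parseval's identity give
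\begin{equation}\label{eq:sup}
\abs{F_t(c_is)}^2\le b_{il}(t)\quad\text{for all }s\in Q_l,\qquad\EE_tb_{il}(t)\le\Omega(Q_l+V_1).
\end{equation}

\medskip
\noindent\emph{Step 3: choosing the neighborhoods.}
Consider the random variables
\[
Z_1=\sum_{i}\sum_{\gamma\in U}\omega(\gamma)\abs{F_{t_i}(c_i\gamma)-\alpha(t_i)},\quad
Z_2=\sum_{\gamma\notin\Sigma}\omega(\gamma)\prod_i\abs{F_{t_i}(c_i\gamma)},\quad
Z_3=\sum_{i<i'}\sum_lb_{il}(t_i)b_{i'l}(t_{i'}).
\]
For $\gamma\in U$ we have $\wh w(\gamma)\ge1-M^{-7}$, so
\[
\EE_t\abs{F_t(c_i\gamma)-\alpha(t)}\le\EE\,w\abs{e_{c_i\gamma}-1}\le c\sqrt{2-2\wh w(\gamma)}\le M^{-2}.
\]
Thus $\EE Z_1\le3M^{-2}$. Next, $\EE_t\abs{F_t(c_i\gamma)}^2=\sum_u\abs{\wh\mu(c_i\gamma+u)}^2\wh w(u)^2\le\Psi(\gamma)$. By the Cauchy--Schwarz inequality and the independence of $t_1$ and $t_2$, the product in $Z_2$ has mean at most $\Psi(\gamma)^{3/2}$. Thus $\EE Z_2\le M^{-2}$ by \eqref{eq:tail}. Finally, $\EE Z_3\le27K^2$ by pairwise independence, \eqref{eq:clusters}, and \eqref{eq:sup}.

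By Markov's inequality and \eqref{eq:dense}, we can fix a solution with $t_1,t_2,t_3\in T$ and
\[
Z_1\le3/M,\qquad Z_2\le1/M,\qquad Z_3\le M^4/16.
\]
Put $h_i(\gamma)=F_{t_i}(c_i\gamma)/\alpha(t_i)$. Each $h_i$ is the characteristic function of a random variable in $G$, so $\abs{h_i}\le1$. As $\alpha(t_i)\ge1/2$,
\begin{equation}\label{eq:easy}
\Big|\sum_{\gamma\in U}\omega h_1h_2h_3-1\Big|\le\frac6M,\qquad\sum_{\gamma\notin\Sigma}\omega\abs{h_1h_2h_3}\le\frac8M.
\end{equation}

\medskip
\noindent\emph{Step 4: the frequencies in $\Sigma\setminus U$.}
Fix $i<i'$ and let $h=h_ih_{i'}$. Then $h(\gamma)=\EE\,\overline{e_\gamma(z)}$ for some random $z\in G$. By \eqref{eq:sup} and the bound on $Z_3$, there are numbers $\beta_l$ with $\abs h\le\beta_l$ on $Q_l$ and $\sum_l\beta_l^2\le M^4$.

Let $\Delta_j=\{\gamma\in\Sigma:\abs{h(\gamma)}\ge2^{-j}\}$, let $\pi$ be a probability measure on $\Delta_j$, and let $p$ be the law of $\xi_1+\dots+\xi_k-\xi_{k+1}-\dots-\xi_{2k}$. For suitable complex numbers $u_\gamma$ of modulus one,
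\[
2^{-2jk}\le\EE_z\Big|\sum_\gamma\pi(\gamma)u_\gamma\overline{e_\gamma(z)}\Big|^{2k}\le\sum_sp(s)\abs{h(s)}\le\sum_lp(Q_l)\beta_l\le M^2\Big(\sum_lp(Q_l)^2\Big)^{1/2}.
\]
So two independent samples from $p$ differ by an element of $V_2$ with probability at least $2^{-4jk}M^{-4}=2^{-4(j+1)k}$. That is, $\Delta_j$ is $(2^{-j-1},2k,V_2)$-rich.

For $j\le10k$, Lemma~\ref{lem:key} applies, since $\log R=O(k)$ and $C'$ is large. It gives $\omega(\Delta_j\setminus U)=O(\eta^{1/8}2^{11j/8})$. Together with \eqref{eq:mass}, this yields
\[
\sum_{\gamma\in\Sigma\setminus U}\omega\abs h^{3/2}\le M^{-15}\omega(\Sigma)+\sum_{j=1}^{10k}2^{-3(j-1)/2}\omega(\Delta_j\setminus U)\le M^{-2}+O(\eta^{1/8}),
\]
because $11/8<3/2$. Now $\abs{h_1h_2h_3}\le\sum_{i<i'}\abs{h_ih_{i'}}^{3/2}$. If $\eta$ is small enough, we conclude from \eqref{eq:easy} that $\abs{\sum_\gamma\omega h_1h_2h_3}\ge1/2$.

Let $S$ be the number of solutions to \eqref{eq:five}. Since $\sum c_it_i=0$, orthogonality of characters gives
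\[
\frac1{16}\le\Big|\sum_\gamma\wh\nu(\gamma)\prod_iF_{t_i}(c_i\gamma)\Big|\le\frac{N\norm w_\infty^3}{\abs A^3\abs B^2}\,S.
\]
As $\norm w_\infty\le\abs{M^8U}=\exp(L^{O(1)})$, the theorem follows.
\end{proof}

\section{Number-theoretic applications}\label{sec:nt}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $q=2+\abs{c_1}+\abs{c_2}+\abs{c_3}$, and choose a prime $N$ with $qn<N\le2qn$. Reducing $[n]$ modulo $N$ creates no new solutions to \eqref{eq:five} and no new repeated differences. So $\mu_A*\mu_{-A}$ and $\mu_B*\mu_{-B}$ are at most $2qK$ away from $0$. Choose an integer $K'=O(K)$ that exceeds $8qK$ and is large enough for Theorem~\ref{thm:countG}, and let $L=\lceil\log K'\rceil$. If $\log N\ge L^C$, that theorem gives the result. Otherwise $\abs A^3\abs B^2/n\le e^{4L^C}$, and a single solution with $x=x'$ and $y_1=y_2=y_3$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
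Split the coefficients into two zero-sum parts, the second having at least three elements. In the first part, identify all the variables but one. In the second, choose two coefficients of the same sign and identify all the other variables. We obtain an equation
\begin{equation}\label{eq:merged}
a(x-x')+c_1y_1+c_2y_2+c_3y_3=0
\end{equation}
with $a>0$ and nonzero $c_i$ of sum zero. A solution of \eqref{eq:merged} in distinct integers gives a nontrivial solution of the original equation.

Let $A\subseteq[n]$ be a Sidon set, so that $\abs A=O(\sqrt n)$. Suppose that $\abs A\ge\sqrt n\,e^{-(\log n)^c}$, where $c=1/(2C)$ and $C\ge1$ is as in Theorem~\ref{thm:count}. Both $A$ and $a\cdot A$ are $K$-flat subsets of $[an]$ with $\log K=O((\log n)^c)$. Hence \eqref{eq:merged} has at least $n^{3/2-o(1)}$ solutions in $A$.

To bound the solutions with a repeated value, let $f(\theta)=\sum_{x\in A}e^{2\pi ix\theta}$. Then $\int_0^1\abs f^2=\abs A$ and $\int_0^1\abs f^4\le2\abs A^2$, so $\int_0^1\abs f^3=O(\abs A^{3/2})$. By H\"older's inequality, an equation with four nonzero coefficients has $O(\abs A^2)$ solutions in $A$, and one with three has $O(\abs A^{3/2})$. Identifying two variables in \eqref{eq:merged} leaves either an equation of the first kind, or one of the second kind together with a free variable. So only $O(n^{5/4})$ solutions have a repeated value. For large $n$, there is therefore a solution in distinct integers.
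\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As observed in \cite{CFSZ}, a nontrivial solution of $x_1+x_2=x_4+x_5$ gives a nontrivial solution of \eqref{eq:ab} with $x_3=x_5$. So the set is a Sidon set, and Theorem~\ref{thm:sidon} applies.
\end{proof}

\appendix

\section{Proof of the inverse theorem}\label{sec:inv}

We prove Proposition~\ref{prop:inverse} by entropy methods. Lemma~\ref{lem:piece} is a version with a large constant in the exponent. Lemmas~\ref{lem:iid} and~\ref{lem:pairs} reduce the sharp statement to it. We use the familiar device of conditioning on some coordinates to decorrelate the others (see, for example, \cite{RT}), variants of the entropy inequalities of Kaimanovich and Vershik \cite{KV} and Tao \cite{Tao}, and a potential argument in the spirit of Gowers, Green, Manners, and Tao \cite{GGMT}.

\subsection{Entropy at a scale}

Let $\norm\gamma$ be the least integer $r\ge0$ with $\gamma\in rV$, or $\infty$ if there is none. We write $H$, $I$, and $\mathrm{KL}$ for entropy, mutual information, and relative entropy. A random variable $W$ \emph{determines $X$ to within $r$} if $\norm{X-z(W)}\le r$ for some function $z$. Let $H_r(X)$ be the minimum of $I(X;Z)$ over $G$-valued $Z$ with $\norm{X-Z}\le r$. We call a minimizer an \emph{$r$-approximation} of $X$, and always generate it from $X$ using fresh randomness. Note that $H_0=H$ and that $H_r$ is nonincreasing in $r$.

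\begin{enumerate}
\item[(H1)] If $W$ determines $X$ to within $r$, then $H_r(X)\le I(X;W)$.
\item[(H2)] If $P$ and $Q$ each determine $X$ to within $r$, then $H_{3r}(X)\le I(P;Q)$.
\item[(H3)] We have $H_{r+r'}(X+Y)\le H_r(X)+H_{r'}(Y)$. Conditioning does not increase $H_r$ on average.
\end{enumerate}
Property (H1) is data processing. For (H2), resample $Q$ given $P$, independently of $X$; the result determines $X$ to within $3r$. For (H3), add approximations of $X$ and $Y$, or use the same approximation under each conditional law. We also use the identity
\begin{equation}\label{eq:PQ}
I(P;Q)=I(T;P)+I(T;Q)-I(T;P,Q),
\end{equation}
valid when $P$ and $Q$ are conditionally independent given $T$.

Let $\pi$ be a symmetric probability measure, and put $E_k(r)=-\log\PP(\norm{\xi_1+\dots+\xi_{2k}}\le r)$. Then $E_{k+k'}(r+r')\le E_k(r)+E_{k'}(r')$. We say that $\pi$ has \emph{rate $\kappa$ at scale $n$} if $E_k(r)\le\kappa k$ for some $1\le k\le n$ and $r\le n$. Write $\Sigma T$ for the sum of a tuple $T$. Every random $k$-tuple satisfies
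\begin{equation}\label{eq:E}
E_k(2r)\le2\,\KL T{\pi^{\otimes k}}+H_r(\Sigma T).
\end{equation}
Indeed, let $T'$ be a conditionally independent copy of $T$ given an $r$-approximation of $\Sigma T$. Then $\norm{\Sigma T-\Sigma T'}\le2r$, and the relative entropy of $(T,-T')$ from $\pi^{\otimes2k}$ is at most the right-hand side.

If all coordinates of a $k$-tuple $T$ have law $\sigma$, put
\[
g(T)=\KL\sigma\pi,\qquad d(T)=\tfrac1k\KL T{\sigma^{\otimes k}},\qquad s_r(T)=\tfrac1kH_r(\Sigma T).
\]
For an exchangeable tuple, let $a_k$ be the relative entropy of its first $k$ coordinates from $\pi^{\otimes k}$. The sequence $a_k$ is convex. If we condition on the first $j$ coordinates and let $T$ consist of the next $k$, then $T$ is exchangeable, and the chain rule gives
\begin{equation}\label{eq:pin}
\EE[g(T)+d(T)]=(a_{j+k}-a_j)/k,\qquad\EE\,g(T)=a_{j+1}-a_j.
\end{equation}
Finally, the positive part of $\log(\sigma/\pi)$ has $\sigma$-mean at most $\KL\sigma\pi+1$. Hence
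\begin{equation}\label{eq:markov}
\sigma(\{\sigma\le e^y\pi\})\ge1-(\KL\sigma\pi+1)/y\qquad(y>0).
\end{equation}

\subsection{Finding one low-dimensional piece}

\begin{lemma}\label{lem:profile}
Let $J$ be a positive integer, and let $\pi$ have rate $\kappa$ at scale $n$. There are $m,r=O_J(n)$ with $2^J\mid m$, and an exchangeable $2m$-tuple whose sum has norm at most $r$, such that
\[
2a_k+I_k\le(1+1/J)\kappa k\qquad\text{for }k=m,m/2,\dots,m/2^J.
\]
Here $I_k=a_{2m}-a_k-a_{2m-k}$ is the mutual information between $k$ coordinates and the rest.
\end{lemma}

\begin{proof}
Suppose that $E_{k_0}(r_0)\le\kappa k_0$. Put $m_j=2^{J+j}k_0$, $r_j=2^J3^jr_0$, and $\kappa_j=E_{m_j}(r_j)/m_j\in[0,\kappa]$. For some $j\le J2^{J+1}$ we have $\kappa_j-\kappa_{j+1}\le\kappa/(J2^{J+1})$. Take $m=m_j$ and $r=r_j$, and condition $2m$ independent samples on their sum having norm at most $r$. Then $a_{2m}=m\kappa_j$.

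Any $k$ coordinates determine the sum of the others to within $r$. By (H1) and \eqref{eq:E},
\[
E_{2m-k}(2r)\le2a_{2m-k}+I_k=2m\kappa_j-2a_k-I_k.
\]
For the stated $k$ we have $E_k(r)\le\kappa k$, so $2m\kappa_{j+1}=E_{2m}(3r)\le\kappa k+E_{2m-k}(2r)$. Therefore $2a_k+I_k\le\kappa k+2m(\kappa_j-\kappa_{j+1})\le(1+1/J)\kappa k$.
\end{proof}

The \emph{symmetrization} of a measure is its average with its reflection.

\begin{lemma}\label{lem:restrict}
Let $T$ be a $k$-tuple whose coordinates have law $\sigma$ and whose sum is within $r$ of a constant, where $k,r\le n$. If $\sigma(F)>0$, then the symmetrization of $\sigma(\cdot\mid F)$ has rate $2d(T)/\sigma(F)+2$ at scale $2n$.
\end{lemma}

\begin{proof}
Let $S$ be the set of indices of the coordinates lying in $F$. Given $S$, let $\rho_S$ be the relative entropy of $T$ from the product measure with factors $\sigma(\cdot\mid F)$ on $S$ and $\sigma(\cdot\mid F^c)$ off $S$. The chain rule gives $\EE\rho_S\le kd(T)$, while $\EE\abs S=k\sigma(F)$. So we may condition on a nonempty $S$ with $\rho_S\le\abs Sd(T)/\sigma(F)$. Let $X$ and $Y$ be the parts of $T$ on and off $S$. By (H1),
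\[
\KL X{\sigma(\cdot\mid F)^{\otimes S}}+H_r(\Sigma X)\le\KL X{\sigma(\cdot\mid F)^{\otimes S}}+I(X;Y)\le\rho_S.
\]
Symmetrizing the reference measure adds at most $\abs S\log2$ to the first term. Now apply \eqref{eq:E} to $X$.
\end{proof}

\begin{lemma}\label{lem:piece}
There is an absolute constant $C_0\ge1$ such that the following holds. If $\pi$ has rate $\kappa\ge10$ at scale $n$, then there are $D\le\kappa^{C_0}n$ and a tuple $\Lambda$ of at most $D$ elements with $\pi(DV+\Span_1\Lambda)\ge e^{-C_0\kappa}$.
\end{lemma}

\begin{proof}
We first halve the rate. Apply Lemma~\ref{lem:profile} with $J=400$. For the values of $k$ listed there, $b_k:=(a_{2m}-a_{2m-k})/k=(a_k+I_k)/k$ lies in $[0,2\kappa]$. So one of them, with $k\le m/2$, has $b_k-b_{2k}\le\kappa/200$. Condition on the first $2m-k$ coordinates, and let $T$ be the rest. By \eqref{eq:pin} and convexity,
\[
\EE[g(T)+d(T)]=b_k\le2\kappa,\qquad\EE\,g(T)\ge2b_{2k}-b_k.
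\]
Thus $\EE\,d(T)\le\kappa/100$, and some value of the conditioning has $g(T)\le6\kappa$ and $d(T)\le3\kappa/100$. Let $\sigma$ be the law of a coordinate, and let $F=\{\sigma\le e^{14\kappa}\pi\}$. Then $\sigma(F)\ge1/2$ by \eqref{eq:markov}. Lemma~\ref{lem:restrict} gives a symmetric probability measure $\pi'\le e^{15\kappa}\pi$ with rate $12\kappa/100+2\le\kappa/2$ at scale $O(n)$.

After $O(\log\kappa)$ such steps, we have $\pi^*\le e^{30\kappa}\pi$ with $E_k(r)\le10k$ for some $k,r\le\kappa^{O(1)}n$. We finish with a sampling argument of the kind used in \cite{BK,Blo}. Take $m=2000k$ independent samples $\xi_i$ from $\pi^*$. The expected number of subsets of $[m]$ whose sum has norm at most $r$ is at least $\binom m{2k}e^{-10k}\ge e^{3k}$.

Let $S$ be the set of $i$ with $\xi_i\in2rV+\Span_1(\xi_1,\dots,\xi_{i-1})$. For any two of the subsets just counted, the largest index at which they differ lies in $S$. So there are at most $2^{\abs S}$ of them. If $p$ is the largest value of $\pi^*(2rV+\Span_1\Lambda)$ over tuples of at most $m$ elements, then $e^{3k}\le\EE2^{\abs S}\le(1+p)^m$. Hence $p\ge1/1000$, which proves the lemma.
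\end{proof}

\subsection{Passing to independent samples}

The relations counted by $E_k$ may all come from atypical tuples. The next lemma shows that, after a change of measure, typical tuples have many relations too. The coefficient $2$ is what leads to the exponent $2+\epsilon$.

\begin{lemma}\label{lem:iid}
Let $0<\delta<1$. Let $\pi$ be supported on at most $R$ points and have rate $\kappa\ge1$ at scale $n\ge\max(2,\kappa,\log R)$. Then there are a probability measure $\sigma$ and $k,r\le n^{O_\delta(1)}$ such that independent samples $\zeta_i$ from $\sigma$ satisfy
\[
2\,\KL\sigma\pi+\tfrac1kH_r(\zeta_1+\dots+\zeta_k)\le(1+\delta)\kappa+3.
\]
\end{lemma}

\begin{proof}
Let $\tau=\delta\kappa/(10\log n)$. For an exchangeable tuple $T$, put
\[
\Phi_r(T)=2g(T)+s_r(T)+\phi(d(T)),\qquad\text{where }\phi(x)=30\sqrt{\kappa x}+\tau\log(1+n^2x).
\]
The function $\phi$ is nonnegative, increasing, and concave.

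Apply Lemma~\ref{lem:profile} with $J$ large in terms of $\delta$. The values $a_k/k$ lie in $[0,\kappa]$, so some listed $k\le m/2$ has $a_{2k}/(2k)-a_k/k\le\kappa/J$. Condition on the first $k$ coordinates, and let $T$ be the next $k$. By \eqref{eq:pin} and convexity, $\EE\,d(T)\le2\kappa/J$ and $\EE\,g(T)\le a_k/k+2\kappa/J$. By (H1) and (H3), $\EE\,s_r(T)\le I_k/k$. So some value of the conditioning has
\[
\Phi_r(T)\le(1+5/J)\kappa+\phi(2\kappa/J)\le(1+\delta)\kappa.
\]

\emph{Claim.} If $T$ is an exchangeable $k$-tuple with $\Phi_r(T)\le2\kappa$ and $d(T)\ge n^{-2}$, then some exchangeable $T'$ of length at most $3k$ has $\Phi_{6r}(T')\le\Phi_r(T)-\tau/200$.

Write $\sigma$, $g$, $d$, and $s$ for the data of $T$. Concatenate two independent copies of $T$, permute the coordinates at random, and call the two halves $X$ and $Y$. Put
\[
u=d(X),\qquad v=I(X;Y)/k,\qquad s'=s_{2r}(X),\qquad x=\min(u,v).
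\]
Convexity of relative entropy gives $2u+v\le2d$, so $x\le2d/3$. Also $H_{2r}(\Sigma X+\Sigma Y)\le2ks$. We construct two candidates for $T'$.

If $u\le v$, let $T_1=X$. Otherwise let $T_1$ be $Y$ conditioned on $X$. In that case, \eqref{eq:pin} with reference measure $\sigma$ gives $\EE\,d(T_1)\le v$ and $\EE\,g(T_1)\le g+u+v$. In either case, we can arrange that
\[
\Phi_{6r}(T_1)\le2g+4d+s'+\phi(x).
\]

Next let $Y'$ be a conditionally independent copy of $Y$ given $X$, and put $T^*=(X,Y,Y')$. Then $d(T^*)=(3u+2v)/3\le(4d-x)/3$. Let $Z$ and $Z'$ be $2r$-approximations of $\Sigma X+\Sigma Y$ and $\Sigma X+\Sigma Y'$. Each of $P=(Z,Y')$ and $Q=(Z',Y)$ determines $\Sigma T^*$ to within $2r$. Both $I(T^*;P)$ and $I(T^*;Q)$ are at most $2ks+H(Y)$, while
\[
I(T^*;P,Q)\ge I(X;Z,Y,Y')+H(Y,Y'\mid X)\ge ks'+2H(Y)-2kv.
\]
By (H2) and \eqref{eq:PQ}, $H_{6r}(\Sigma T^*)\le k(4s-s'+2v)$. So a random permutation $T_2$ of $T^*$ has
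\[
\Phi_{6r}(T_2)\le2g+(4s-s'+4d)/3+\phi((4d-x)/3).
\]

We average these bounds with weights $1/4$ and $3/4$, which cancels $s'$. By concavity, $\frac14\phi(x)+\frac34\phi((4d-x)/3)$ is increasing for $x\le d$. Hence
\[
\tfrac14\Phi_{6r}(T_1)+\tfrac34\Phi_{6r}(T_2)\le2g+s+2d+\tfrac14\phi(2d/3)+\tfrac34\phi(10d/9).
\]
We have $\frac14\sqrt{2/3}+\frac34\sqrt{10/9}\le1-\frac1{200}$. With $y=n^2d/(1+n^2d)\ge1/2$, we also have $\frac14\log(1-y/3)+\frac34\log(1+y/9)\le-\frac1{200}$. So the last display is at most
\[
\Phi_r(T)+2d-\tfrac1{200}\big(30\sqrt{\kappa d}+\tau\big).
\]
Finally, $30\sqrt{\kappa d}\le2\kappa$ implies $30\sqrt{\kappa d}\ge450d$. This proves the claim.

Since $\Phi\ge0$, the claim can be applied only $O(\delta^{-1}\log n)$ times. We end with a $k$-tuple $T=(\xi_i)$ and $k,r\le n^{O_\delta(1)}$ such that $2g(T)+s_r(T)\le(1+\delta)\kappa$ and $d(T)<n^{-2}$. Let $\sigma$ be the law of $\xi_1$. Marton's transportation inequality \cite{Mar} says that $T$ can be coupled with $(\zeta_i)\sim\sigma^{\otimes k}$ so that $\sum_i\PP(\xi_i\ne\zeta_i)\le k\sqrt{d(T)/2}$. As $H(\zeta_i-\xi_i)\le\log2+2\PP(\xi_i\ne\zeta_i)\log R$, property (H3) gives $H_r(\sum\zeta_i)\le H_r(\Sigma T)+3k$.
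\end{proof}

\subsection{From long sums to pairs}

In this subsection, $\sigma$ is a probability measure supported on at most $R$ points, and $S_m=\zeta_1+\dots+\zeta_m$ is a sum of independent samples from it.

\begin{lemma}\label{lem:exchange}
If $W$ determines $S_m$ to within $r$, then, for every $l\ge1$,
\[
H_{2lr}(S_l)\le l\,I(\zeta_1;W)+2m\log R.
\]
\end{lemma}

\begin{proof}
Take independent samples $\xi=(\xi_1,\dots,\xi_l)$ from $\sigma$, and let $Y_0$ be a tuple of $m-1$ further samples. For $i=1,\dots,l$, generate $W_i$ from $(\xi_i,Y_{i-1})$ using the conditional law of $W$ given $(\zeta_1,\dots,\zeta_m)$. Then draw $(\xi_i',Y_i)$ afresh from the conditional law of $(\zeta_1,\dots,\zeta_m)$ given $W=W_i$. By induction, both of these $m$-tuples have law $\sigma^{\otimes m}$, and their sums are within $2r$ of each other. Thus $(\xi',Y_0,Y_l)$ determines $\Sigma\xi$ to within $2lr$. Moreover,
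\[
H(\xi'\mid\xi)\ge\sum_iH(\xi_i'\mid\xi,\xi'_1,\dots,\xi'_{i-1},W_i)=lH(\zeta_1\mid W).
\]
So $I(\xi;\xi')\le l\,I(\zeta_1;W)$. Since $H(Y_0,Y_l)\le2m\log R$, the lemma follows from (H1).
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $0<\delta<1$, and suppose that $H_r(S_k)\le hk$, where $n\ge\max(2,k,r,\log R)$ is an integer. Then there are a coupling $(\zeta,\zeta')$ of $\sigma$ with itself and a tuple $T$, each coordinate of which has the law of $\zeta-\zeta'$, such that
\[
I(\zeta;\zeta')\le(1+\delta)h,\qquad d(T)\le4\delta h+4.
\]
The length of $T$ and $\norm{\Sigma T}$ are at most $n^{O_\delta(1)}$.
\end{lemma}

\begin{proof}
Put $m_0=kn$, $r_0=rn$, $m_{j+1}=m_j^2$, and $r_{j+1}=4m_j^2r_j$. By (H3), $h_j:=H_{r_j}(S_{m_j})/m_j$ lies in $[0,h]$. Choose $j\le1/\delta$ with $h_j-h_{j+1}\le\delta h$, and write $m=m_j$.

Let $X$ be an $m\times m$ array of independent samples from $\sigma$. Let $P$ consist of $r_j$-approximations of the row sums, and $Q$ of $r_j$-approximations of the column sums, all generated by the same rule. Each of $P$ and $Q$ determines the total to within $mr_j$. So $I(P;Q)\ge m^2h_{j+1}$ by (H2). Let $X'$ be a conditionally independent copy of $X$ given $(P,Q)$. By \eqref{eq:PQ},
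\begin{equation}\label{eq:array}
I(X;X')\le I(X;P,Q)\le m^2(2h_j-h_{j+1}).
\end{equation}

Put $\zeta=X_{11}$ and $\zeta'=X'_{11}$. The law of $(X,X')$ is invariant under permutations of rows and of columns, and the entries of $X'$ are independent. Hence
\[
I(\zeta';\zeta)\le I(\zeta';X)\le m^{-2}I(X';X)\le2h_j-h_{j+1}\le(1+\delta)h.
\]
The first row $X_{1\cdot}$ determines the first row sum of $X'$ to within $2r_j$. Lemma~\ref{lem:exchange} with $l=m^2$ gives $I(\zeta';X_{1\cdot})\ge h_{j+1}-2$, and the same holds for the first column $X_{\cdot1}$. These two lines share only the entry $\zeta$, and the entries of $X$ are independent. Therefore
\[
I(\zeta';\zeta)\ge I(\zeta';X_{1\cdot})+I(\zeta';X_{\cdot1})-I(\zeta';X)\ge3h_{j+1}-2h_j-4.
\]
Let $T=X-X'$, so that $\norm{\Sigma T}\le2mr_j$. The relative entropy of the $m^2$ pairs $(X_{ab},X'_{ab})$ from the product of their laws is $I(X;X')-m^2I(\zeta;\zeta')$. By \eqref{eq:array} and data processing, $d(T)\le4(h_j-h_{j+1})+4$.
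\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Let $\delta$ be small in terms of $\epsilon$. We may assume that $\theta^2\ge1/R$, since $\PP(\xi_1-\xi_2\in2V)\ge1/R$. Move each point of the support to the center of a covering translate that contains it. Call the resulting measure $\pi_0$, and its symmetrization $\pi_1$. Then $\pi_1$ is supported on at most $2R$ points and has $E_k(2k+1)\le2k\log(2/\theta)$. So it has rate
\[
\kappa:=\max(2\log(2/\theta),10\delta^{-2})
\]
at a scale $n=O_\delta(k+\log R)$, which we may take to exceed $\kappa$ and $\log2R$.

Apply Lemma~\ref{lem:iid} to $\pi_1$, and then Lemma~\ref{lem:pairs} to the resulting $\sigma$, for which $h\le2\kappa$. Let $\upsilon$ be the law of $\zeta-\zeta'$, and let $\pi_2$ be the law of the difference of two independent samples from $\pi_1$. Then $d(T)\le9\delta\kappa$ and
\[
\KL\upsilon{\pi_2}\le2\,\KL\sigma{\pi_1}+I(\zeta;\zeta')\le(1+\delta)\big((1+\delta)\kappa+3\big)\le(1+4\delta)\kappa.
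\]
By \eqref{eq:markov}, the set $F=\{\upsilon\le e^{(1+\sqrt\delta)\kappa}\pi_2\}$ has $\upsilon(F)\ge\sqrt\delta/2$. Lemma~\ref{lem:restrict} gives a symmetric probability measure
\[
\upsilon'\le2\delta^{-1/2}e^{(1+\sqrt\delta)\kappa}\pi_2
\]
with rate $40\sqrt\delta\kappa$ at scale $n^{O_\delta(1)}$. Lemma~\ref{lem:piece}, applied to $\upsilon'$, now gives a set $W=D'V+\Span_1\Lambda$ with $\abs\Lambda\le D'\le n^{O_\delta(1)}$ and
\[
\pi_2(W)\ge\tfrac12\sqrt\delta\,e^{-(1+41C_0\sqrt\delta)\kappa}\ge\theta^{2+\epsilon}/C.
\]

It remains to undo the symmetrization. The set $W$ is symmetric. For independent $\xi,\xi'$ with law $\pi_0$, the number $\pi_2(W)$ is the average of $\PP(\xi-\xi'\in W)$ and $\PP(\xi+\xi'\in W)$. Both are at most $\PP(\xi-\xi'\in2W)$. To see this for the second, put $q(x)=\pi_0(W-x)$. If $x+y\in W$, then $\pi_0(x+2W)\ge q(y)$. Averaging over such $y$ and summing over $x$ in the support of $\pi_0$, we get
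\[
\PP(\xi-\xi'\in2W)\ge\sum_{x+y\in W}\pi_0(x)\pi_0(y)\frac{q(y)}{q(x)}\ge\PP(\xi+\xi'\in W),
\]
where the last step pairs $(x,y)$ with $(y,x)$. Finally, moving the points back replaces $2W$ by $2W+2V=(2D'+2)V+\Span_2\Lambda$. This proves the proposition with $D=2D'+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Bateman and N. H. Katz, \emph{New bounds on cap sets}, J. Amer. Math. Soc. \textbf{25} (2012), 585--613.

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{Blo} T. F. Bloom, \emph{A quantitative improvement for Roth's theorem on arithmetic progressions}, J. Lond. Math. Soc. \textbf{93} (2016), 643--663.

\bibitem{BS} T. F. Bloom and O. Sisask, \emph{Breaking the logarithmic barrier in Roth's theorem on arithmetic progressions}, arXiv:2007.03528.

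\bibitem{Cha} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem{Con} D. Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov, and Y. Zhao, \emph{The regularity method for graphs with few 4-cycles}, J. Lond. Math. Soc. \textbf{104} (2021), 2376--2401.

\bibitem{FHHK} Y. Filmus, H. Hatami, K. Hosseini, and E. Kelman, \emph{Sparse graph counting and Kelley--Meka bounds for binary systems}, Proc. 65th IEEE Symposium on Foundations of Computer Science, 2024.

\bibitem{GHIM} A. Gir\~ao, E. Hurley, F. Illingworth, and L. Michel, \emph{Abundance: asymmetric graph removal lemmas and integer solutions to linear equations}, J. Lond. Math. Soc. \textbf{110} (2024).

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

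\bibitem{HS} P. Hametner and J. Solymosi, \emph{Large solution-free sets via combinatorial degenerations}, arXiv:2609.13972.

\bibitem{JPX} Y. Jing, C. Pohoata, and M. W. Xu, \emph{Roth-type theorems in $K_{s,t}$-free sets}, arXiv:2601.18738.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023, 933--973.

\bibitem{Mar} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

\bibitem{Pas} A. Pascadi, \emph{The sparse regularity method with Schatten norms and entropy}, arXiv:2305.08567.

\bibitem{Pre} S. Prendiville, \emph{Solving equations in dense Sidon sets}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 25--34.

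\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012, 373--387.

\bibitem{Roth} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Ruz} I. Z. Ruzsa, \emph{Solving a linear equation in a set of integers I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{Shk} I. D. Shkredov, \emph{On sets of large trigonometric sums}, Izv. Math. \textbf{72} (2008), 149--168.

\bibitem{Tao} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. \textbf{19} (2010), 603--639.

\bibitem{Tung} N. Tung, \emph{Linear equations and chromatic thresholds in $B_h$ sets}, arXiv:2606.30767.

\bibitem{Var} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

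\bibitem{Zhang} N. Zhang, \emph{The sparse regularity method for graphs with few even-cycle homomorphisms}, arXiv:2610.35421.

\end{thebibliography}

\end{document}
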